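\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Fourth moment bounds by Lindeberg replacement]{Fourth moment bounds on Hilbert-Poisson spaces by Lindeberg replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fourth moment bound of Bourguin, Campese and Dang for Hilbert-valued Poisson functionals with a finite chaos expansion. The functional is damped to zero in small steps of the Ornstein-Uhlenbeck semigroup, and the noise removed at each step is replaced by Gaussian noise. This requires only Taylor's formula and the chaos expansion. Stein's equation, Gamma calculus and the product formula are not used, and the constants improve. We also point out that the second, condensed form of the original bound is false for sums of chaoses, and we prove a substitute.
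\end{abstract}

\maketitle

\section{Introduction}

The fourth moment theorem of Nualart and Peccati \cite{NuP05} states that, within a fixed Wiener chaos, asymptotic normality is decided by the second and fourth moments. Nourdin and Peccati \cite{NP09} made it quantitative by joining Stein's method to Malliavin calculus, and this has been the standard route ever since. On the Poisson space, the theorem is due to D\"obler and Peccati \cite{DP18}. D\"obler, Vidotto and Zheng \cite{DVZ18} extended it to random vectors, assuming only finite fourth moments. Following the treatment of the diffusive case in \cite{BC20}, Bourguin, Campese and Dang \cite[Theorem 3]{BCD21} then bounded the distance between a Gaussian element of a separable Hilbert space and a finite sum $X=F_1+\dots+F_N$ of Poisson multiple integrals with values in that space. The purpose of this note is to derive their bound by an elementary argument. Informally, our main result (Theorem \ref{thm:main}) says that the distance is controlled by the covariance mismatch and the joint fourth cumulants of the pairs $(F_p,F_q)$, with coefficients at most $1/2$ whatever the orders $p$ and $q$.

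The proof in \cite{BCD21} solves Stein's equation on an abstract Wiener space, tensorizes a Dirichlet structure and differentiates an exchangeable pair at time zero. It then imports carr\'e du champ estimates from \cite{DVZ18} and controls a remainder by a Hilbert-valued computation with contractions. We start instead from one observation. If $F$ lies in the $q$-th chaos and a proportion $1-\rho$ of the Poisson points is resampled, the resulting copy of $F$ equals $\rho^qF$ plus a conditionally centered noise. Replacing this noise by a Gaussian one is a step of Lindeberg's method, and repeating the step turns $X$ into a Gaussian element. There is no equation to solve and no generator to invert. All expectations are computed at fixed $\rho$, and the limit $\rho\to1$ is taken only in an explicit numerical bound. Finally, averaging over Gaussian directions reduces the Hilbert-valued remainder to a binomial expansion on the real line.

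Theorem 3 of \cite{BCD21} consists of two estimates. We obtain the first with its stated constants (Corollary \ref{cor:BCD}). The second involves only the fourth cumulant of the sum $X$. It holds within a single chaos, where we improve it, but it is false already for $N=2$, as an example from \cite{DMN25} shows. We prove a corrected version and compare the constants in Remark \ref{rem:second}.

Several ingredients come from earlier work. The replacement method is Lindeberg's \cite{Lin22}, and splitting a function of a stationary process into martingale differences goes back to Gordin \cite{Gor69}. The resampling pair is that of \cite{DVZ18}, which adapts \cite{NZ17}. Lemma \ref{lem:product} is known from \cite{DP18,DVZ18}; it follows the spectral approach of \cite{Led12,ACP14} and uses a positivity argument from \cite{NuP05}. We reprove it in full. The real-valued case of Lemma \ref{lem:noise} is a fixed-step variant of computations in \cite{DVZ18}. Lindeberg's method has been applied to chaoses in a different way, by replacing the underlying coordinates one at a time \cite{NPR10}. In this manner Milesis and Zheng \cite{MZ26} recently recovered the qualitative, real-valued Poisson theorem from the Gaussian one, using the derivative estimates of \cite{Zhe26}. We are not aware of an earlier proof of a fourth moment bound by replacement along the semigroup.

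Section \ref{sec:prelim} fixes the notation and lists the two standard facts about Poisson chaos that we take for granted. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}, by means of three lemmas whose proofs form the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probability on Hilbert spaces}
Let $K$ be a real separable Hilbert space with orthonormal basis $\{k_i\}$, and write $U_i=\inner{U,k_i}$. We identify $K^{\otimes2}$ with the Hilbert-Schmidt operators on $K$. A centered $U\in L^2(\Omega;K)$ then has covariance operator $\E[U\otimes U]$, whose trace is $\E\norm{U}^2$. For centered $U,V\in L^4(\Omega;K)$, set
\[
\kappa(U,V)=\E\big[\norm{U}^2\norm{V}^2\big]-\E\norm{U}^2\,\E\norm{V}^2-2\norm{\E[U\otimes V]}_{\HS}^2
\]
and $\kappa(U)=\kappa(U,U)$. For $K=\R$, $\kappa(U)$ is the fourth cumulant. In general $\kappa(U,V)=\sum_{i,j}\kappa(U_i,V_j)$, the series being absolutely convergent, and $\kappa(U)=0$ if $U$ is Gaussian. Since $\norm{\E[U\otimes U]}_{\HS}\le\E\norm{U}^2$, we have
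\begin{equation}\label{eq:fourth}
\E\norm{U}^4\le\kappa(U)+3\big(\E\norm{U}^2\big)^2.
\end{equation}

As in \cite{BCD21}, the distance between the laws of integrable $U$ and $V$ is
\[
d_3(U,V)=\sup_h\big|\E h(U)-\E h(V)\big|.
\]
Here $h:K\to\R$ ranges over the three times Fr\'echet differentiable functions with $\norm{\nabla^jh(x)}_{K^{\otimes j}}\le1$ for all $x\in K$ and $j=1,2,3$. These functions are $1$-Lipschitz and their class is translation invariant. Hence $d_3(U,V)\le\E\norm{U-V}$, and
\begin{equation}\label{eq:shift}
d_3(U+W,V+W)\le d_3(U,V)\quad\text{if $W$ is integrable and independent of $(U,V)$.}
\end{equation}
In infinite dimensions, distances of this type need not metrize convergence in law \cite{BBCP25}. We make no use of such a property.

\subsection{Analysis on Poisson space}
Let $\eta$ be a Poisson random measure with $\sigma$-finite control $\mu$ on a measurable space $\mathcal Z$. Denote by $I_q$ the multiple integral of order $q$, by $\mathcal H_q$ the $q$-th chaos and by $J_q$ the orthogonal projection onto it. The space $\mathcal H_q(K)$ consists of the elements of $L^2(\Omega;K)$ whose coordinates all lie in $\mathcal H_q$.

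For $U=u(\eta)$, put $D_zU=u(\eta+\delta_z)-u(\eta)$. Given $z\in\mathcal Z^k$ and $A\subseteq[k]=\{1,\dots,k\}$, let $D_A=\prod_{a\in A}D_{z_a}$, and define $T_kU(z)=\E[D_{[k]}U]$, with $T_0U=\E U$. We use the following facts; see \cite[Theorems 1.1, 1.3 and 3.3]{LP11}, and \cite[Chapter 18]{LP18} for a textbook account.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $U,V\in L^2(\sigma(\eta))$, then $T_kU$ is a symmetric element of $L^2(\mu^k)$, and
\[
U=\sum_{k\ge0}J_kU,\qquad J_kU=\frac{I_k(T_kU)}{k!},\qquad \E[J_kU\,J_kV]=\frac{\inner{T_kU,T_kV}_{L^2(\mu^k)}}{k!}.
\]
\item\label{P2} For symmetric $f\in L^2(\mu^p)$, one has $D_zI_p(f)=pI_{p-1}(f(z,\cdot))$ almost everywhere. Thus, if $F\in\mathcal H_p$, then almost everywhere $D_{[p]}F=T_pF$ and $D_{[k]}F=0$ for $k>p$.
\end{enumerate}

\subsection{An exchangeable pair on Poisson space}
Fix $\rho\in(0,1)$. Let $\chi,\chi_1,\chi_2$ be independent Poisson random measures with controls $\rho\mu$, $(1-\rho)\mu$ and $(1-\rho)\mu$. Only the law of $\eta$ matters for our results, so we may take
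\[
\eta=\chi+\chi_1,\qquad\eta'=\chi+\chi_2 .
\]
The pair $(\eta,\eta')$ is exchangeable. For $U=u(\eta)$ we write $U'=u(\eta')$. Mehler's formula states that
\begin{equation}\label{eq:mehler}
\E[U'\mid\eta]=\sum_{k\ge0}\rho^kJ_kU,\qquad U\in L^2(\sigma(\eta)).
\end{equation}
To see this, let $U=u(\eta)$ and $V=v(\eta)$ be bounded, put $\bar u(\cdot)=\E\,u(\cdot+\chi_1)$, and define $\bar v$ likewise. Then $\E[U'V]=\E[\bar u(\chi)\bar v(\chi)]$ and $\E[D_{[k]}\bar u(\chi)]=T_kU$. Applying \ref{P1} to $\chi$ gives $\E[U'V]=\sum_k\rho^k\E[J_kU\,J_kV]$, and \eqref{eq:mehler} follows by density.

For $F\in\mathcal H_q(K)$ we define the \emph{noise}
\[
\Delta F=F'-\rho^qF .
\]
By \eqref{eq:mehler}, it satisfies $\E[\Delta F\mid\eta]=0$.

\section{Statement of main results}\label{sec:main}

Throughout this section and the next,
\[
X=\sum_{q=1}^NF_q,\qquad F_q\in\mathcal H_q(K),\qquad\E\norm{F_q}^4<\infty .
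\]
We write $S_q$ for the covariance operator of $F_q$, so that $X$ has covariance operator $S=\sum_qS_q$. Let $\kappa_{pq}=\kappa(F_p,F_q)$, that is,
\begin{align*}
\kappa_{qq}&=\E\norm{F_q}^4-\big(\E\norm{F_q}^2\big)^2-2\norm{S_q}_{\HS}^2,\\
\kappa_{pq}&=\E\big[\norm{F_p}^2\norm{F_q}^2\big]-\E\norm{F_p}^2\,\E\norm{F_q}^2\qquad(p\ne q).
\end{align*}
These numbers are nonnegative by Lemma \ref{lem:product}. Sums over $p$ and $q$ run from $1$ to $N$.

\begin{theorem}\label{thm:main}
Let $Z$ be a centered Gaussian element of $K$ with covariance operator $S'$. Then
\[
d_3(X,Z)\le\frac12\norm{S-S'}_{\HS}+\sum_{p,q}\frac{p+q-1}{2(p+q)}\sqrt{\kappa_{pq}}+\frac14\sqrt{\E\norm{X}^2}\,\Big(\sum_q\kappa_{qq}^{1/4}\Big)^2 .
\]
\end{theorem}

The first inequality below is the first estimate of \cite[Theorem 3]{BCD21}, with the expectation sign missing from its last term restored.

\begin{corollary}\label{cor:BCD}
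Put $\sigma^2=\max_p\E\norm{F_p}^2$ and $\bar\kappa=\sum_{p,q}\kappa_{pq}$. Then
\begin{equation}\label{eq:first}
\begin{split}
d_3(X,Z)\le{}&\frac12\norm{S-S'}_{\HS}+\sum_q\frac{2q-1}{4q}\sqrt{\kappa_{qq}}+\sum_{p\ne q}\frac{p+q-1}{4p}\sqrt{\kappa_{pq}}\\
&+\frac{N\sigma}{2}\sum_q\sqrt{4q-3}\,\sqrt{\kappa_{qq}}
\end{split}
\end{equation}
and
\begin{equation}\label{eq:second}
d_3(X,Z)\le\frac12\norm{S-S'}_{\HS}+\frac{2N-1+N^2\sigma}{4}\sqrt{\bar\kappa}.
\end{equation}
\end{corollary}

When only one $F_q$ is nonzero, Theorem \ref{thm:main} takes the following form. It sharpens \cite[Corollary 1]{BCD21}, whose constant grows like $q^2$.

\begin{corollary}[Fourth moment bound in a single chaos]\label{cor:single}
If $X\in\mathcal H_q(K)$ and $\E\norm{X}^4<\infty$, then
\[
d_3(X,Z)\le\frac12\norm{S-S'}_{\HS}+\Big(\frac{2q-1}{4q}+\frac14\sqrt{\E\norm{X}^2}\Big)\sqrt{\kappa(X)} .
\]
\end{corollary}

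The second estimate of \cite[Theorem 3]{BCD21} reads
\begin{equation}\label{eq:false}
d_3(X,Z)\le\frac12\norm{S-S'}_{\HS}+\Big(\frac{N(2N-1)}{4}+\frac{N\sigma}{2}\sqrt{4N-3}\Big)\sqrt{\kappa(X)} .
\end{equation}
For a single chaos it follows from Corollary \ref{cor:single}. For sums it fails, and no other constant would repair it. The following random variable is taken from Diez, da Maia and Nourdin \cite[Section 3.3]{DMN25}.

\begin{example}\label{ex:counter}
Let $K=\R$, $\mu(B)=1$ and $\nu=\eta(B)$. For $\alpha\in\R$, consider
\[
X=I_1(\mathbf 1_B)+\alpha I_2(\mathbf 1_{B\times B})=(\nu-1)+\alpha\big((\nu-1)^2-\nu\big).
\]
The central moments of $\nu$ of orders $2,\dots,8$ are $1,1,4,11,41,162,715$, whence
\[
\kappa(X)=1+24\alpha+96\alpha^2+224\alpha^3+200\alpha^4 .
\]
This equals $1$ at $\alpha=0$ and $-0.644$ at $\alpha=-0.1$, so it vanishes at some $\alpha$ in between. For that $\alpha$ and $S'=S$, the right-hand side of \eqref{eq:false} is zero. But $X$ is discrete with positive variance, so it is not Gaussian and $d_3(X,Z)>0$.
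\end{example}

\begin{remark}\label{rem:second}
The derivation of \eqref{eq:false} in \cite{BCD21} identifies $\kappa(X)$ with $\bar\kappa$, which overlooks terms such as $\E[F_1^3F_2]$. The quantity it actually works with, there and in the contraction bound \cite[Theorem 4]{BCD21}, is $\bar\kappa$. This is why we regard \eqref{eq:second} as the corrected statement.

The constant in \eqref{eq:second} is at most the one in \eqref{eq:false} if $N\le15$, and for every $N$ if $\sigma\le1$. We do not claim the constant of \eqref{eq:false} in the remaining cases. Nor does it follow from \eqref{eq:first}: the Cauchy-Schwarz inequality turns the last term of \eqref{eq:first} into $\frac{N\sigma}{2}\sqrt{N(2N-1)\bar\kappa}$, which is at least twice the corresponding term of \eqref{eq:second}.
\end{remark}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
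Write $v=\E\norm{X}^2$ and fix $\rho\in(0,1)$.

\smallskip\noindent\emph{Step 1: replacement.}
For $n\ge0$, set
\[
X_n=\sum_q\rho^{nq}F_q,\qquad\xi_n=\sum_q\rho^{nq}\Delta F_q .
\]
Then $X_n$ has the same law as $X_n'=X_{n+1}+\xi_n$, and $\E[\xi_n\mid\eta]=0$. By Lemma \ref{lem:noise}(a), $\xi_n$ has covariance operator
\[
\Sigma_n=\sum_q\rho^{2nq}(1-\rho^{2q})S_q,\qquad\text{and}\qquad\sum_{n\ge0}\Sigma_n=S .
\]
Let $\zeta_0,\zeta_1,\dots$ be centered Gaussian elements with covariance operators $\Sigma_0,\Sigma_1,\dots$, independent of each other and of $(\eta,\eta')$. Put $W_n=\sum_{j<n}\zeta_j$. The sequence $X_n+W_n$ starts at $X$ and converges in $L^2$ to a centered Gaussian element $W$ with covariance operator $S$. The triangle inequality, \eqref{eq:shift} and Lemma \ref{lem:swap} give
\begin{align}
d_3(X,W)&\le\sum_{n\ge0}d_3(X_n+W_n,\,X_{n+1}+W_{n+1})\notag\\
&\le\sum_{n\ge0}d_3(X_{n+1}+\xi_n,\,X_{n+1}+\zeta_n)\notag\\
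&\le\frac12\sum_{n\ge0}\E\big\|\E[\xi_n\otimes\xi_n\mid\eta]-\Sigma_n\big\|_{\HS}+\frac16\sum_{n\ge0}\big(\E\norm{\xi_n}^3+\E\norm{\zeta_n}^3\big).\label{eq:telescope}
\end{align}
The left-hand side does not depend on $\rho$, so we may let $\rho\to1$ in any bound on the right.

\smallskip\noindent\emph{Step 2: the second-order terms.}
Expand $\xi_n\otimes\xi_n=\sum_{p,q}\rho^{n(p+q)}\Delta F_p\otimes\Delta F_q$, apply Lemma \ref{lem:noise}(a) to each term and sum the geometric series in $n$. The first sum in \eqref{eq:telescope} is then at most
\[
\sum_{p,q}\frac{\rho-\rho^{p+q}}{1-\rho^{p+q}}\sqrt{\kappa_{pq}}\ \xrightarrow[\rho\to1]{}\ \sum_{p,q}\frac{p+q-1}{p+q}\sqrt{\kappa_{pq}} .
\]

\smallskip\noindent\emph{Step 3: the third-order terms.}
Since $\sum_n\E\norm{\xi_n}^2=\Tr S=v$, the Cauchy-Schwarz inequality yields
\[
\sum_n\E\norm{\xi_n}^3\le\sqrt v\,\Big(\sum_n\E\norm{\xi_n}^4\Big)^{1/2},
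\]
and the same holds for $\zeta_n$. By \eqref{eq:fourth} and $\Tr\Sigma_n\le(1-\rho^{2N})v$,
\[
\sum_n\E\norm{\zeta_n}^4\le3\sum_n(\Tr\Sigma_n)^2\le3(1-\rho^{2N})v^2\ \xrightarrow[\rho\to1]{}\ 0 .
\]
By \eqref{eq:fourth} and Lemma \ref{lem:noise}, $\E\norm{\Delta F_q}^4\le2(1-\rho^{4q})\kappa_{qq}+3(1-\rho^{2q})^2v^2$. Minkowski's inequality in $L^4(\N_0\times\Omega;K)$ therefore gives
\[
\Big(\sum_n\E\norm{\xi_n}^4\Big)^{1/4}\le\sum_q\Big(\frac{\E\norm{\Delta F_q}^4}{1-\rho^{4q}}\Big)^{1/4}\le\sum_q\big(2\kappa_{qq}+3(1-\rho^{2q})v^2\big)^{1/4}.
\]
Letting $\rho\to1$ in \eqref{eq:telescope}, we obtain
\[
d_3(X,W)\le\sum_{p,q}\frac{p+q-1}{2(p+q)}\sqrt{\kappa_{pq}}+\frac{\sqrt{2v}}{6}\Big(\sum_q\kappa_{qq}^{1/4}\Big)^2,
\]
and $\sqrt2/6<1/4$.

\smallskip\noindent\emph{Step 4: changing the covariance.}
In law, $W$ is a sum of $m$ independent copies of $W/\sqrt m$, and likewise for $Z$. Replacing the copies one at a time, and using \eqref{eq:shift} and Lemma \ref{lem:swap} with $Y=0$ and trivial $\mathcal G$, we get
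\[
d_3(W,Z)\le m\,d_3\Big(\frac W{\sqrt m},\frac Z{\sqrt m}\Big)\le\frac12\norm{S-S'}_{\HS}+\frac{\E\norm{W}^3+\E\norm{Z}^3}{6\sqrt m}.
\]
Let $m\to\infty$ and use the triangle inequality.\qed

\subsection{Proof of Corollary \ref{cor:BCD}}
Since $\frac1{p+q}\le\frac14\big(\frac1p+\frac1q\big)$ and $\kappa_{pq}=\kappa_{qp}$, the double sum in Theorem \ref{thm:main} is at most $\sum_{p,q}\frac{p+q-1}{4p}\sqrt{\kappa_{pq}}$. Moreover, $\E\norm{X}^2\le N\sigma^2$, and by the Cauchy-Schwarz inequality
\[
\Big(\sum_q\kappa_{qq}^{1/4}\Big)^2\le\sum_q\frac1{\sqrt q}\,\sum_q\sqrt{q\,\kappa_{qq}}\le2\sqrt N\sum_q\sqrt{4q-3}\,\sqrt{\kappa_{qq}} .
\]
This proves \eqref{eq:first}. For \eqref{eq:second}, use instead $\frac{p+q-1}{2(p+q)}\le\frac{2N-1}{4N}$ together with the H\"older bounds $\sum_{p,q}\sqrt{\kappa_{pq}}\le N\sqrt{\bar\kappa}$ and $\big(\sum_q\kappa_{qq}^{1/4}\big)^2\le N^{3/2}\sqrt{\bar\kappa}$.\qed

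\section*{Appendix}

We prove here the three lemmas used above. The first is the classical Lindeberg step.

\begin{lemma}\label{lem:swap}
Let $\mathcal G$ be a $\sigma$-field and let $Y\in L^1(\Omega;K)$ be $\mathcal G$-measurable. If $\xi,\zeta\in L^3(\Omega;K)$ satisfy $\E[\xi\mid\mathcal G]=\E[\zeta\mid\mathcal G]=0$, then
\[
d_3(Y+\xi,Y+\zeta)\le\frac12\E\big\|\E[\xi\otimes\xi-\zeta\otimes\zeta\mid\mathcal G]\big\|_{\HS}+\frac16\big(\E\norm{\xi}^3+\E\norm{\zeta}^3\big).
\]
\end{lemma}

\begin{proof}
For a test function $h$, Taylor's formula gives
\[
\Big|h(Y+x)-h(Y)-\inner{\nabla h(Y),x}-\frac12\inner{\nabla^2h(Y),x\otimes x}_{\HS}\Big|\le\frac16\norm{x}^3 .
\]
Take $x=\xi$ and $x=\zeta$, subtract, and condition on $\mathcal G$. The linear terms vanish, and $\norm{\nabla^2h(Y)}_{\HS}\le1$.
\end{proof}

The next lemma says that the cumulant dominates all chaos components of a product other than the two extreme ones.

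\begin{lemma}\label{lem:product}
Let $p,q\ge1$, and let $F\in\mathcal H_p$ and $G\in\mathcal H_q$ have finite fourth moments. Then $J_k(FG)=0$ for $k>p+q$, and
\[
\sum_{k=1}^{p+q-1}\E\big[J_k(FG)^2\big]\le\kappa(F,G).
\]
\end{lemma}

\begin{proof}
Put $m=p+q$, $f=T_pF$ and $g=T_qG$. Iterating the pointwise identity $D_z(FG)=F\,D_zG+G\,D_zF+D_zF\,D_zG$ gives
\[
D_{[k]}(FG)=\sum_{A\cup B=[k]}D_AF\,D_BG .
\]
By \ref{P2}, only the terms with $|A|\le p$ and $|B|\le q$ survive. Hence $T_k(FG)=0$ for $k>m$, and
\[
T_m(FG)=\sum_{A\subseteq[m],\,|A|=p}t_A,\qquad\text{where }t_A(z)=f(z_A)\,g(z_{[m]\setminus A}).
\]
Let $|A|=|B|=p$. Denote by $x,u,w,y$ the variables indexed by $A\cap B$, $A\setminus B$, $B\setminus A$ and $[m]\setminus(A\cup B)$. The blocks $u$ and $w$ have equal length, so by Fubini's theorem, with all integrals taken against powers of $\mu$,
\[
\inner{t_A,t_B}=\int f(x,u)g(w,y)f(x,w)g(u,y)=\iint\Big(\int f(x,u)g(u,y)\,du\Big)^2dx\,dy\ge0 .
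\]
In the expansion of $\norm{T_m(FG)}^2$, keep only the pairs with $B=A$ and, if $p=q$, those with $B=[m]\setminus A$. There are $\binom mp$ pairs of each kind, so \ref{P1} yields
\[
\E\big[J_m(FG)^2\big]\ge\frac{\norm{f}^2\norm{g}^2+\mathbf 1_{\{p=q\}}\inner{f,g}^2}{p!\,q!}=\E[F^2]\,\E[G^2]+\E[FG]^2 .
\]
The sum in the statement equals $\E[F^2G^2]-\E[FG]^2-\E[J_m(FG)^2]$, and the claim follows.
\end{proof}

The last lemma describes the noise up to order four.

\begin{lemma}\label{lem:noise}
Let $p,q\ge1$, and let $F\in\mathcal H_p(K)$ and $G\in\mathcal H_q(K)$ have finite fourth moments.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\E[\Delta F\otimes\Delta G]=(1-\rho^{p+q})\E[F\otimes G]$, and
\[
\E\big\|\E[\Delta F\otimes\Delta G\mid\eta]-\E[\Delta F\otimes\Delta G]\big\|_{\HS}^2\le(\rho-\rho^{p+q})^2\,\kappa(F,G).
\]
\item $\kappa(\Delta G)\le2(1-\rho^{4q})\,\kappa(G)$.
\end{enumerate}
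\end{lemma}

\begin{proof}
(a) It suffices to treat $K=\R$ and then sum over pairs of coordinates. By \eqref{eq:mehler} and Lemma \ref{lem:product},
\[
\E[\Delta F\,\Delta G\mid\eta]=\E[F'G'\mid\eta]-\rho^{p+q}FG=\sum_{k=0}^{p+q-1}(\rho^k-\rho^{p+q})J_k(FG).
\]
The term $k=0$ is the mean. The other coefficients lie in $[0,\rho-\rho^{p+q}]$, so orthogonality and Lemma \ref{lem:product} give the bound.

(b) Let first $K=\R$, and put $r=\rho^q$ and $s=\E[G^2]$. By exchangeability and \eqref{eq:mehler}, $\E[G'^3G]=\E[G^3G']=r\,\E[G^4]$. The binomial formula thus gives
\[
\E[(\Delta G)^4]=(1-4r^2-3r^4)\,\E[G^4]+6r^2\,\E[G^2G'^2].
\]
Again by \eqref{eq:mehler} and Lemma \ref{lem:product},
\[
\E[G^2G'^2]-r^2\E[G^4]=\sum_{k=0}^{2q-1}(\rho^k-r^2)\,\E\big[J_k(G^2)^2\big]\le(1-r^2)\big(s^2+\kappa(G)\big).
\]
Substituting this bound and $\E[G^4]=3s^2+\kappa(G)$, we find
\[
\E[(\Delta G)^4]\le3(1-r^2)^2s^2+(1-r^2)(1+3r^2)\,\kappa(G).
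\]
This proves (b) on the real line, because $\E[(\Delta G)^2]=(1-r^2)s$, $\kappa(G)\ge0$ and $1+3r^2\le2(1+r^2)$.

For general $K$, let $\gamma_d$ be the standard Gaussian measure on the span of $k_1,\dots,k_d$. We have $\int a_ia_ja_la_n\,\gamma_d(da)=\delta_{ij}\delta_{ln}+\delta_{il}\delta_{jn}+\delta_{in}\delta_{jl}$, so every centered $U\in L^4(\Omega;K)$ satisfies
\[
\int\kappa(\inner{U,a})\,\gamma_d(da)=3\sum_{i,j\le d}\kappa(U_i,U_j)\ \xrightarrow[d\to\dim K]{}\ 3\kappa(U).
\]
Apply the real case to $\inner{G,a}\in\mathcal H_q$, whose noise is $\inner{\Delta G,a}$, integrate in $a$ and pass to the limit.
\end{proof}

\end{document}
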